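\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{para}[theorem]{}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pac}{\cP^{\textup{!`}}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Ass}{\mathit{Ass}}
\newcommand{\pLie}{\mathit{pLie}}
\newcommand{\Perm}{\mathit{Perm}}
\newcommand{\Leib}{\mathit{Leib}}
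\newcommand{\Zinb}{\mathit{Zinb}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\pL}{\mathsf{pL}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coder}{Coder}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Barc}{Bar}
\DeclareMathOperator{\sgn}{sgn}

\title{Lie elements, derivations and natural operations\\ on operadic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Markl's conjecture that, for every Koszul operad, the natural
degree zero chain operations on the operadic cochain complex are the
Lie elements. We compute the cohomology of the operad of natural
operations in all degrees from a complex of finite type, and prove his
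conjecture that the homotopy type of this operad is invariant under
Koszul duality. It is that of the Lie operad for commutative, pre-Lie,
permutative, Leibniz and Zinbiel algebras, and it is not formal in
general.
\end{abstract}

\section{Main results, motivations and earlier work}

The ground field $\bfk$ has characteristic zero and differentials have
degree $+1$. \emph{Koszul operads} are assumed to be generated by a
nonzero finite-dimensional space of binary operations of degree $0$.
Our operadic terminology is that of~\cite{LV}.

Markl proved in~\cite{M1} that the Lie elements of the free pre-Lie
algebra $\pL(V)$ form the kernel of a map $d:\pL(V)\to\pL^1(V)$. This
map comes from the initial differential of a dg operad ${\rm r}\pL$ of
brace operations on the Chevalley-Eilenberg complex. His theorem thus
says that a degree zero brace operation commutes with the differential
only if it is a combination of iterated brackets. We extend it from
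braces to all natural operations, from Lie algebras to algebras over
other operads, and from degree zero to all degrees.

For a Koszul operad $\cP$, let $\cB_\cP$ be the dg operad of natural
operations on the cochain complex $C^*_\cP(A;A)$ of a $\cP$-algebra
$A$, introduced in~\cite{M2}. Let $\cB_{\cP_\infty}$ be its analog for
strongly homotopy algebras. Both are defined in Section~\ref{s:nat},
where we also put a differential on the finite-dimensional spaces
\begin{equation}\label{eq:XP}
\cX^{l-1}_\cP(m)=\left(\cP(l)\ot\cP^!(l)\ot\sgn_l\ot\,(\bfk^l)^{\ot m}\right)^{\Sigma_l},
\qquad l\ge1,\ m\ge0 .
\end{equation}

\begin{theorem}\label{t:main}
Let $\cP$ be a Koszul operad.
\begin{itemize}
\item[(i)] $H^0(\cB_{\cP_\infty})=H^0(\cB_\cP)=\Lie$.
\item[(ii)] The map $\cB_{\cP_\infty}\to\cB_\cP$ is a quasi-isomorphism, and
$H^*(\cB_\cP)\cong H^*(\cX_\cP)\circ\Lie$ as right $\Lie$-modules.
\item[(iii)] The dg operads $\cB_\cP$ and $\cB_{\cP^!}$ are quasi-isomorphic.
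\item[(iv)] The map $\Lie\to\cB_\cP$ is a quasi-isomorphism if and only if
the map from $\Lie$ to the twisted operad $\Tw(\cP\ot\cP^!)$ is one. This
holds for $\cP=\Lie$, $\Com$, $\pLie$, $\Perm$, $\Leib$ and $\Zinb$.
\item[(v)] If $\cP$ is freely generated by two commutative operations, then
$\cB_\cP$ is not formal.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are proved in Section~\ref{s:proofs}, and parts
(iii), (iv), (v) in Sections~\ref{s:dual},~\ref{s:ex} and~\ref{s:open},
respectively.

\begin{para}
\emph{Motivations.}
Part (i) is the conjectural formula~(3) of~\cite{M1}. As
$\cB_{\cP_\infty}$ vanishes in negative degrees, it implies that $\Lie$
is the space of degree zero cocycles of every dg suboperad of
$\cB_{\cP_\infty}$ containing the bracket. For the suboperad
$\mathcal S_{\cP_\infty}$ of generalized braces this is the last
conjecture of~\cite[Section~1]{M1}. For $\cP=\Lie$ and the suboperad
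${\rm r}\pL$ it is the main theorem of that paper. Part (iii) is
Conjecture~5 of~\cite{M2}. Part (ii) answers the cohomological half of
Problem~1 of~\cite{M2}. The other half asks for the homotopy type of the
operad $\cB_\cP$ for arbitrary $\cP$. We do not determine it in general,
and by (v) it need not be that of the cohomology operad.
\end{para}

\begin{para}
\emph{Earlier work.}
To our knowledge, the homotopy type of $\cB_\cP$ was known for two
Koszul operads. Dotsenko and Khoroshkin~\cite[Theorems~6.2 and~6.3]{DK}
computed the cohomology of ${\rm r}\pL$ and, using a result of
Willwacher~\cite{W2}, proved that $\cB_\Lie\simeq\Lie$. The case
$\cP=\Lie$ above is therefore theirs. Batanin and Markl~\cite{BM} showed
that natural operations on the Hochschild complex have the homotopy type
of chains on the little disks operad. Vallette~\cite{V} constructed
little disks actions for non-symmetric Koszul operads, without
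determining all operations. The arity zero components of the complexes
in (iii) and, except for $\Leib$ and $\Zinb$, in (iv) were treated
in~\cite{M2,DK}.

Our proof rests on the observation that a generic cocycle resolves a
generic derivation. For a single derivation such resolutions are due to
Doubek and Lada~\cite{DL}, following a construction of Markl~\cite{M3}.
Proposition~\ref{p:res} is a version for several non-commuting
derivations. We apply it to the inputs of a natural operation, which
reduces (i) to the description of Lie polynomials as primitive elements.
For (iii) we use the operadic torsors of Campos and
Willwacher~\cite{CW}. The pre-Lie case of (iv) uses a theorem and a
filtration from~\cite{DK}.
\end{para}

\begin{para}
\emph{Generalizations.}
Quadratic presentations play no role in (i)--(iii). We prove these
statements for Koszul twisting morphisms, so they apply to every
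connected operad $\cP$ if cochains are defined by its bar construction.
We also show that Gerstenhaber's Leibniz rule and the commutativity of
the cup product have analogs for all natural operations
(Theorem~\ref{t:struct}).
\end{para}

\section{Classical results recalled}\label{s:class}

We denote by $I$ the unit for the composition product $\circ$, and by
$\mathbb F$ the free operad functor. A dg operad or cooperad is
\emph{connected} if it is $0$ in arity $0$, $\bfk$ in arity $1$, and
finite-dimensional in each arity. For a connected cooperad $\cC$ and a
dg operad $\cO$, the complex
\[
\Hom_\Sigma(\cC,\cO)=\prod_{l\ge1}\Hom_{\Sigma_l}(\cC(l),\cO(l)),
\]
with its usual differential $\partial$, is a dg pre-Lie algebra. The
product is $(f\star g)(c)=\sum\pm f(c')\circ_i g(c'')$, the sum being
over the infinitesimal decomposition of $c$. A \emph{twisting morphism}
is an element $\kappa$ of degree $1$ which vanishes on $\cC(1)$ and
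satisfies $\partial\kappa+\kappa\star\kappa=0$.

\begin{theorem}[{\cite[Section~6.6]{LV}}]\label{t:kos}
Let $\kappa:\cC\to\cP$ be a twisting morphism with $\cC$ and $\cP$
connected. If one of the maps
\[
I\to\cC\circ_\kappa\cP,\qquad I\to\cP\circ_\kappa\cC,\qquad
\Omega\cC\to\cP,\qquad \cC\to\Barc\cP
\]
is a quasi-isomorphism, then all of them are.
\end{theorem}

Such a $\kappa$ is called \emph{Koszul}. Examples are $\Barc\cP\to\cP$
for any connected $\cP$, and $\Pac\to\cP$ and
$\Pac\to\cP_\infty=\Omega\Pac$ for a Koszul operad. The transpose
$\kappa^*:\cP^*\to\cC^*$ of a Koszul twisting morphism is Koszul, since
its twisted composite is the linear dual of that of $\kappa$.

Fix a Koszul twisting morphism $\kappa:\cC\to\cP$. An \emph{operad under
$\cP$} is a dg operad $\cO$ with $\cO(0)=0$, together with a morphism
$\cP\to\cO$. It determines the dg Lie algebra
\[
F(\cO)=\left(\Hom_\Sigma(\cC,\cO),\ d=\partial+[\kappa,-]\right).
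\]
If $\cO$ is the positive arity part of the endomorphism operad of a
$\cP$-algebra $A$, then $F(\cO)=C^*_\cP(A;A)$, with its intrinsic bracket.

\begin{lemma}\label{l:arity}
Let $Y=\prod_{l\ge1}Y_l$ and $Z=\prod_{l\ge1}Z_l$ be complexes filtered by
the products over $l\ge r$. A filtered chain map $Y\to Z$ which induces
quasi-isomorphisms $Y_l\to Z_l$ is a quasi-isomorphism. In particular,
$F$ preserves quasi-isomorphisms.
\end{lemma}

\begin{proof}
The cone is complete with acyclic filtration quotients, so a primitive
of any cocycle can be constructed by induction on $l$. For the last
statement, $[\kappa,-]$ raises $l$ and $\Hom_{\Sigma_l}(\cC(l),-)$ is exact.
\end{proof}

Let $\sT(V)$ and $\sS(V)$ be the tensor and symmetric algebras, regarded
as bialgebras in which $V$ is primitive. Let $\sL(V)\subset\sT(V)$ be the
free Lie algebra.

\begin{theorem}[{\cite[Appendix~B]{Q}}]\label{t:pbw}
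The primitive elements of $\sT(V)$ form $\sL(V)$. For a Lie algebra
$\mathfrak g$, symmetrization $\sS(\mathfrak g)\to U\mathfrak g$ is a natural
isomorphism of coalgebras. In particular, $\sS(\sL(V))\cong\sT(V)$.
\end{theorem}

\section{Natural operations}\label{s:nat}

For a complex $V$, let $G(V)$ be the coproduct of the operads $\cP$ and
$\mathbb F(V\ot\cC)$. Write $v[c]$ for the generator $v\ot c$, and
$\hat v$ for the cochain $c\mapsto v[c]$. Extend the differential of
$\cP$ to $G(V)$ by
\begin{equation}\label{eq:dG}
d(v[c])=(dv)[c]+(-1)^{|v|}v[dc]+(-1)^{|v|}(\hat v\star\kappa)(c)
-(\kappa\star\hat v)(c).
\end{equation}
This formula says that $v\mapsto\hat v$ is a chain map $V\to F(G(V))$, and
$d^2=0$ follows from the equation for $\kappa$. By construction,
morphisms $G(V)\to\cO$ under $\cP$ correspond to chain maps $V\to F(\cO)$.

All objects built from $V$ are graded by the \emph{weight}, the number of
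letters from $V$. Products and quasi-isomorphisms of such objects are
understood weight by weight. For $V=\bfk^n$, with basis $e_1,\dots,e_n$ in
degree $0$, the \emph{multilinear part} is the part containing each $e_i$
exactly once.

\begin{definition}
The complex $\cB_\kappa(n)$ of \emph{natural operations} of arity $n\ge0$
is the multilinear part of $F(G(\bfk^n))$.
\end{definition}

Thus $U\in\cB_\kappa(n)$ assigns to each $c\in\cC(l)$, equivariantly, a
linear combination of trees with $l$ leaves. These trees have $n$ white
vertices $e_i[c_i]$, and black vertices decorated by $\cP$. Given
$f_1,\dots,f_n\in F(\cO)$, substitute $f_i(c_i)$ for $e_i[c_i]$, with the
Koszul signs, and compose in $\cO$. This defines
$U(f_1,\dots,f_n)\in F(\cO)$. The adjunction, applied to $V=F(\cO)$, shows
that
\[
\cB_\kappa(n)\ot F(\cO)^{\ot n}\longrightarrow F(\cO)
\]
is a chain map, natural in $\cO$. An operation is determined by its
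action, because $U(\hat e_1,\dots,\hat e_n)=U$. A composite of such
substitutions is again a substitution. Hence $\cB_\kappa$ is a dg operad
acting on each $F(\cO)$, and the bracket defines a morphism
$\Lie\to\cB_\kappa$. We denote the differential of $\cB_\kappa$ by $\delta$.

For a Koszul operad $\cP$, the twisting morphisms $\Pac\to\cP$ and
$\Pac\to\cP_\infty$ give the operads $\cB_\cP$ and $\cB_{\cP_\infty}$. The
first is the operad of~\cite{M2}, totalized by direct products as
in~\cite{BM}. In both, the degree of an operation is the number of
generators of $\cP$, resp.\ $\cP_\infty$, occurring in its trees. In
particular, there are no operations of negative degree.

\begin{remark}
We regard the differential $l_1$ of a $\cP_\infty$-algebra as a part of
the underlying complex, whereas in~\cite{M1} it may also decorate a
black vertex. That convention allows additional operations of positive
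degree, and Theorem~\ref{t:main}(ii) is not asserted for it; compare the
warning about the strongly homotopy version in~\cite[Section~1]{M2}. The
degree zero cocycles are the same in both conventions. Indeed, a degree
zero operation has no black vertices, so it commutes with the
derivation $[l_1,-]$, and its differential involves only black vertices
of arity $\ge2$.
\end{remark}

For a cocommutative bialgebra $\Gamma$, let $\cP\rtimes\Gamma$ be the operad
of $\cP$-algebras with a compatible action of $\Gamma$. Its components are
$\cP(l)\ot\Gamma^{\ot l}$, and $a\circ p=p\ot\Delta^{(l)}a$ for $a\in\Gamma$
and $p\in\cP(l)$, where $\Delta^{(l)}:\Gamma\to\Gamma^{\ot l}$ is the
iterated comultiplication. Put
\[
D(\Gamma)=F(\cP\rtimes\Gamma)
=\prod_{l\ge1}\Hom_{\Sigma_l}\!\left(\cC(l),\cP(l)\ot\Gamma^{\ot l}\right).
\]
In the differential, the term $f\star\kappa$ comultiplies one tensor factor,
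and $\kappa\star f$ inserts new factors equal to $1$. \emph{The complex
$D(\Gamma)$ therefore depends only on the coalgebra $\Gamma$ and its
element~$1$.}

Let $\cX_\kappa(m)$ be the multilinear part of $D(\sS(\bfk^m))$. The
multilinear part of $\sS(\bfk^m)^{\ot l}$ has a basis indexed by the maps
$\{1,\dots,m\}\to\{1,\dots,l\}$, so
\[
\cX_\kappa(m)=\prod_{l\ge1}\Hom_{\Sigma_l}\!\left(\cC(l),\cP(l)\ot(\bfk^l)^{\ot m}\right).
\]
For $\kappa:\Pac\to\cP$ this is~\eqref{eq:XP}, because $\Pac(l)^*$ is
$\cP^!(l)\ot\sgn_l$ placed in degree $l-1$. We can now state the general
form of our results.

\begin{theorem}\label{t:model}
For each Koszul twisting morphism $\kappa$ there is a quasi-isomorphism of
right $\Lie$-modules $\cB_\kappa\to\cX_\kappa\circ\Lie$. Consequently,
$H^*(\cB_\kappa)\cong H^*(\cX_\kappa)\circ\Lie$.
\end{theorem}

\begin{theorem}\label{t:H0}
Suppose that $\cP\ne I$ is concentrated in degree $0$, and that $\cC(l)$ is
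concentrated in negative degrees for $l\ge2$, as is the case for $\Pac$
and $\Barc\cP$. Then $H^q(\cB_\kappa)=0$ for $q<0$, and
$\Lie\to H^0(\cB_\kappa)$ is an isomorphism.
\end{theorem}

In the identities of the next theorem, all variables have degree $0$.

\begin{theorem}\label{t:struct}
Each $\mu\in H^*(\cB_\kappa(m))$ satisfies
\begin{equation}\label{eq:leib}
[y,\mu(x_1,\dots,x_m)]=\sum_i\mu(x_1,\dots,[y,x_i],\dots,x_m).
\end{equation}
The quotient of $H^*(\cB_\kappa)$ by the ideal generated by the bracket is
$H^*(\cX_\kappa)$. In this quotient, any two operations $\mu,\nu$ satisfy
\begin{equation}\label{eq:comm}
\mu(x_1,\dots,\nu(z_1,\dots,u,\dots,z_n),\dots,x_m)
=(-1)^{|\mu||\nu|}\nu(z_1,\dots,\mu(x_1,\dots,u,\dots,x_m),\dots,z_n),
\end{equation}
where the variables $x_i$ and $z_j$, for any fixed $i$ and $j$, are omitted.
In particular, the algebra $H^*(\cB_\kappa(1))$ is graded commutative.
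\end{theorem}

\section{Proofs of Theorems~\ref{t:model},~\ref{t:H0} and~\ref{t:struct}}\label{s:proofs}

In the operad $\cP\rtimes\sT(V)$, each $v\in V$ acts as a derivation of the
operations from $\cP$. Regarded as a cochain supported on $\cC(1)$, it
thus satisfies $[\kappa,v]=0$. The resulting chain map
$V\to F(\cP\rtimes\sT(V))$ corresponds to a morphism
\[
\pi:G(V)\longrightarrow\cP\rtimes\sT(V),
\]
which sends $v[1]$ to $v$, and $v[c]$ to $0$ if $c$ has arity $\ge2$.

\begin{proposition}\label{p:res}
The morphism $\pi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Composing black vertices and inserting identities, we may assume that a
tree in $G(V)$ has one black vertex at the root, one at each input of each
white vertex, and no others. Merge each white vertex with the black
vertices at its inputs. This gives an isomorphism of graded
$\Sigma$-modules
\[
G(V)\cong\cP\circ\mathbb F\bigl(V\ot(\cC\circ\cP)\bigr).
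\]
For a white vertex, count the leaves whose path to the root passes
through it. Call the sum of these numbers over all white vertices the
\emph{size} of the tree.

The differential of $\cP$ and the first three terms of~\eqref{eq:dG}
preserve the size. The third term acts on a merged vertex as the twisted
part of the differential of $\cC\circ_\kappa\cP$. The fourth term replaces
$v[c]$ by elements $\kappa(c')\circ_i v[c'']$, with $c'$ of arity $\ge2$.
Since there are no vertices of arity $0$, this strictly lowers the number
attached to the given white vertex. It does not change the other numbers.
The size therefore defines a filtration, finite in each arity and weight,
whose associated graded complex is
\[
\cP\circ\mathbb F\bigl(V\ot(\cC\circ_\kappa\cP)\bigr).
\]

Let $j$ be the inclusion of the subcomplex
$\cP\circ\mathbb F(V\ot I)=\cP\circ\sT(V)$ into $G(V)$. On the associated
graded complexes it is induced by $I\to\cC\circ_\kappa\cP$. By
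Theorem~\ref{t:kos} and the K\"unneth formula, $j$ is a quasi-isomorphism.
Finally, $\pi j$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
Take $V=\bfk^n$. By Proposition~\ref{p:res}, Lemma~\ref{l:arity} and
Theorem~\ref{t:pbw}, we have a quasi-isomorphism
\begin{equation}\label{eq:ev}
F(G(V))\xrightarrow{\ F(\pi)\ }D(\sT(V))\cong D(\sS(\sL(V))).
\end{equation}
The multilinear part of the source is $\cB_\kappa(n)$, and that of the
target is $(\cX_\kappa\circ\Lie)(n)$.

The map $F(\pi)$ sends $U$ to its value $U(e_1,\dots,e_n)$ on the
derivations $e_i$. By naturality, substituting Lie words $w_1,\dots,w_m$
into an operation of arity $m$ corresponds to the bialgebra map
$\sT(\bfk^m)\to\sT(\bfk^n)$, $e_i\mapsto w_i$. Symmetrization commutes with
such maps, so~\eqref{eq:ev} defines a map of right $\Lie$-modules.
\end{proof}

\begin{corollary}\label{c:inv}
A quasi-isomorphism $\varphi:\cP\to\cP'$ of connected dg operads induces a
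quasi-isomorphism of dg operads $\cB_\kappa\to\cB_{\varphi\kappa}$.
\end{corollary}

\begin{proof}
The map applies $\varphi$ to the black vertices. It is compatible
with~\eqref{eq:ev}, and $\cX_\kappa\to\cX_{\varphi\kappa}$ is a
quasi-isomorphism by Lemma~\ref{l:arity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:H0}]
Let $V=\bfk^n$. The complex $D(\sT(V))$ vanishes in negative degrees and
equals $\sT(V)$ in degree $0$. For $a\in\sT(V)$ and $c\in\cC(l)$,
\begin{equation}\label{eq:d0}
(da)(c)=\kappa(c)\ot\Bigl(\,\sum_{i=1}^l1^{\ot(i-1)}\ot a\ot1^{\ot(l-i)}
-\Delta^{(l)}a\Bigr).
\end{equation}
This vanishes if $a$ is primitive. Conversely, suppose that $da=0$. As
$\cP\ne I$ and $\Omega\cC\to\cP$ is a quasi-isomorphism, $\kappa$ is nonzero
in some arity $l\ge2$. For this $l$ the second factor in~\eqref{eq:d0} is
zero. Applying the counit $\varepsilon$ to all $l$ tensor factors gives
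$\varepsilon(a)=0$. Applying it to $l-2$ of them then shows that $a$ is
primitive. Hence $H^0(D(\sT(V)))=\sL(V)$ by Theorem~\ref{t:pbw}.

Since $F(\pi)$ is a morphism of Lie algebras, it sends a Lie word in the
$\hat e_i$ to the same word in the $e_i$. The theorem follows by taking
multilinear parts in~\eqref{eq:ev}.
\end{proof}

Theorems~\ref{t:model} and~\ref{t:H0}, together with Corollary~\ref{c:inv}
for $\cP_\infty\to\cP$, give Theorem~\ref{t:main}(i) and~(ii).

\begin{proof}[Proof of Theorem~\ref{t:struct}]
As~\eqref{eq:ev} is a quasi-isomorphism, it suffices to
check~\eqref{eq:leib} in $F(\cO)$ for $\cO=\cP\rtimes\sT(V)$, with
$y,x_1,\dots,x_m$ a basis of $V$. There $[y,-]$ is induced by the derivation
$o\mapsto y\circ o-\sum_i o\circ_i y$ of the operad $\cO$, which annihilates
$\cP$. Each value of $U(x_1,\dots,x_m)$ is a sum of composites of elements
of $\cP$ and values of the $x_i$. So~\eqref{eq:leib} holds there for every
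$U\in\cB_\kappa(m)$.

By~\eqref{eq:leib}, the ideal generated by the bracket is spanned by
operations with a bracket inserted into one input. By
Theorem~\ref{t:model}, the quotient is
$(H^*(\cX_\kappa)\circ\Lie)\circ_{\Lie}I=H^*(\cX_\kappa)$.

Now lift $\mu$ and $\nu$ to $H^*(\cB_\kappa)$, and expand
$[\mu(x_1,\dots,x_m),\nu(z_1,\dots,z_n)]$ by~\eqref{eq:leib} in the two
possible orders. We find that the sum over all $i,j$ of the differences
of the two sides of~\eqref{eq:comm}, evaluated at $u=[x_i,z_j]$, is zero.
Project this relation to the part of $H^*(\cX_\kappa)\circ\Lie$ containing
exactly one bracket. Different pairs $(i,j)$ contribute to different direct
summands, each a copy of $H^*(\cX_\kappa(m+n-1))$. Thus each difference
vanishes in the quotient. The last assertion follows because the ideal is
zero in arity~$1$.
\end{proof}

\section{Koszul duality}\label{s:dual}

\begin{theorem}\label{t:dual}
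For each Koszul twisting morphism $\kappa$, the dg operads $\cB_\kappa$ and
$\cB_{\kappa^*}$ are connected by a zig-zag of quasi-isomorphisms.
\end{theorem}

We use the following criterion.

\begin{theorem}[Campos-Willwacher~{\cite[Theorem~1]{CW}}]\label{t:cw}
Let $\cB'$, $\cB$ be dg operads and $\cM$ a dg $\cB'$-$\cB$-bimodule with a
degree zero cocycle $\mathbf 1\in\cM(1)$. If the maps $\cB'\to\cM$,
$U'\mapsto U'(\mathbf 1,\dots,\mathbf 1)$, and $\cB\to\cM$,
$U\mapsto\mathbf 1\circ U$, are quasi-isomorphisms, then $\cB'$ and $\cB$ are
quasi-isomorphic.
\end{theorem}

Let $F'$, $G'$ and $\pi'$ be the constructions of the previous sections for
$\kappa^*:\cP^*\to\cC^*$. We first pass from operads under $\cP$ to operads
under $\cC^*$.

For $\cO$ under $\cP$, we work in the symmetric monoidal category of right
$\cO$-modules. In it, $\cO$ is a $\cP$-algebra. Its bar construction
$N=\cC\circ_\kappa\cO$ is a $\cC$-coalgebra, and the cobar construction
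$R=\cP\circ_\kappa N$ is a $\cP$-algebra. The counit $\epsilon:R\to\cO$ is a
quasi-isomorphism. Indeed, its section $\cO\to\cP\circ\cC\circ\cO$ is one,
as follows from Theorem~\ref{t:kos} by filtering by the arity in
$\cP\circ\cC$.

Let $K(\cO)$ be the coendomorphism operad of $N$,
\[
K(\cO)(k)=\Hom_\cO(N,N^{\ot k})=\Hom_\Sigma(\cC,N^{\ot k}).
\]
The second description shows that $K$ is a functor. We have
$K(\cO)(0)=0$, and the coalgebra structure of $N$ is a morphism
$\cC^*\to K(\cO)$. So $K(\cO)$ is an operad under $\cC^*$.

Cochains of an algebra are the coderivations of its bar construction.
Dually, cochains of a coalgebra are the derivations of its cobar
construction. This gives natural isomorphisms of complexes
\[
F(\cO)\cong\Coder_\cO(N),\qquad F'(K(\cO))\cong\Der_\cO(R).
\]
In the second one, both sides equal
$\Hom_\cO(N,\cP\circ N)=\Hom_\Sigma(\cC,R)$, and the bracket with $\kappa^*$
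is the commutator with the cobar differential. A coderivation of $N$
extends to a derivation of $R$. We obtain a natural chain map
\[
\iota:F(\cO)\longrightarrow F'(K(\cO)),
\]
whose values are cochains supported in arity one.

\begin{lemma}\label{l:iota}
The map $\iota$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Composition with $\epsilon$ is a chain map
$\epsilon_*:\Der_\cO(R)\to\Der_\cO(R,\cO)$. On the underlying spaces it is
the map $\Hom_\Sigma(\cC,R)\to\Hom_\Sigma(\cC,\cO)$ induced by $\epsilon$.
The differential in $R$ of a generator $c\in\cC(l)$ is $dc$ plus terms
involving only generators of smaller arity. So Lemma~\ref{l:arity}
applies, and $\epsilon_*$ is a quasi-isomorphism. The composite
$\epsilon_*\iota$ sends a coderivation to its corestriction $N\to\cO$, and
is therefore bijective.
\end{proof}

For $V=\bfk^n$, the chain map $v\mapsto\iota(\hat v)$ corresponds to a
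morphism $\theta:G'(V)\to K(G(V))$ of operads under $\cC^*$.

\begin{lemma}\label{l:theta}
The morphism $\theta$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $\cO=G(V)$, and let $\xi_v$ be the closed coderivation of $N$
corresponding to $\hat v$. The cochain $\iota(\hat v)$ is $\xi_v$, up to a
universal sign, viewed as an element of $K(\cO)(1)$. Being a coderivation,
$\xi_v$ satisfies the derivation relations with all operations from
$\cC^*$. Hence $\theta$ factors as
\[
G'(V)\xrightarrow{\ \pi'\ }\cC^*\rtimes\sT(V)\xrightarrow{\ \bar\theta\ }K(\cO).
\]
By Proposition~\ref{p:res} for $\kappa^*$, it remains to prove that
$\bar\theta$ is a quasi-isomorphism.

Consider the projection $N\to N(1)=\sT(V)$ onto the component of arity one.
It is a map of right $\cO$-modules and factors as
\[
\cC\circ_\kappa G(V)\longrightarrow\cC\circ_\kappa(\cP\rtimes\sT(V))
=(\cC\circ_\kappa\cP)\circ\sT(V)\longrightarrow\sT(V).
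\]
The first arrow is a quasi-isomorphism by Proposition~\ref{p:res} and the
filtration by the arity in $\cC$. The second is one by
Theorem~\ref{t:kos}. By Lemma~\ref{l:arity}, the projection induces a
quasi-isomorphism
\[
q:K(\cO)(k)\longrightarrow\Hom_\cO\bigl(N,N(1)^{\ot k}\bigr)
=\cC^*(k)\ot\sT(V)^{\ot k}.
\]

For $\phi\in\cC^*(k)$ we have $q\bar\theta(\phi)=\phi\ot1^{\ot k}$. Inserting
a word $v_1\cdots v_r$ into the $i$th input of $\phi$ means applying
$\pm\xi_{v_1},\dots,\pm\xi_{v_r}$, in this order, to the $i$th factor of
$N^{\ot k}$. On $N(1)=\sT(V)$, the coderivation $\xi_v$ is left
multiplication by $v$. Thus $q\bar\theta$ is the identity on $\cC^*(k)$ and,
up to signs, reverses each word in $\sT(V)^{\ot k}$. It is bijective, so
$\bar\theta$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dual}]
Let $\cM(n)$ be the multilinear part of $F'(K(G(\bfk^n)))$. As in
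Section~\ref{s:nat}, its elements act by substitution as natural maps
$F(\cO)^{\ot n}\to F'(K(\cO))$, and are determined by this action.
Composition of such maps with natural operations on either side makes
$\cM$ a $\cB_{\kappa^*}$-$\cB_\kappa$-bimodule. The natural map $\iota$ is
given by the cocycle $\mathbf 1=\iota(\hat e_1)\in\cM(1)$.

The map $U\mapsto\mathbf 1\circ U$ is the multilinear part of $\iota$ for
$\cO=G(\bfk^n)$. The map $U'\mapsto U'(\mathbf 1,\dots,\mathbf 1)$ is the
multilinear part of $F'(\theta)$. Both are quasi-isomorphisms, by
Lemmas~\ref{l:iota},~\ref{l:theta} and~\ref{l:arity}. Now apply
Theorem~\ref{t:cw}.
\end{proof}

For a Koszul operad, the transpose of $\Pac\to\cP$ differs from the canonical
twisting morphism of $\cP^!$ by an operadic suspension of both its source
and target. Suspension is an automorphism of the category of dg operads up
to equivalence, and it does not change the convolution algebras. It
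therefore does not change $\cB$, and Theorem~\ref{t:main}(iii) follows.

\begin{corollary}
The homotopy type of the dg operad $\cB_\kappa$ depends only on $\cP$, not on
the choice of $\cC$ and $\kappa$.
\end{corollary}

\begin{proof}
Let $\rho:\Barc\cP\to\cP$ be the universal twisting morphism. Then $\kappa^*$
is the composite of $\rho^*$ with the quasi-isomorphism
$(\Barc\cP)^*\to\cC^*$. By Theorem~\ref{t:dual} and Corollary~\ref{c:inv},
$\cB_\kappa\simeq\cB_{\kappa^*}\simeq\cB_{\rho^*}\simeq\cB_\rho$.
\end{proof}

\section{Cohomologies on which only the bracket acts}\label{s:ex}

Let $\cQ$ be an operad of vector spaces with a morphism $\Lie\to\cQ$. Let
$W$ be a finite-dimensional space, $\Gamma=\sS(W)$, and let
$\bar\Gamma\subset\Gamma$ be the augmentation ideal. Denote by $D_\cQ$ the
free $\cQ$-algebra on a copy $\up\Gamma$ of $\Gamma$ placed in degree $1$, with
the differential
\[
d=d_\Delta+[\alpha,-],\qquad\alpha=\up1 .
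\]
Here $d_\Delta$ is the derivation defined by
$d_\Delta\up a=-\frac12\sum[\up a',\up a'']$, where $\Delta a=\sum a'\ot a''$.

For a Koszul operad $\cP$ there is a canonical morphism from $\Lie$ to the
aritywise tensor product $\cQ=\cP\ot\cP^!$~\cite{GK}. Since
$\Pac(l)^*=\cP^!(l)\ot\sgn_l$, the complex $D_\cQ$ is $D(\sS(W))$ with the
degrees raised by one. The terms $\kappa\star f$ and $f\star\kappa$ of the
differential become $[\alpha,f]$ and $d_\Delta f$. This is the usual
description of a deformation complex by a free algebra on odd generators,
used in~\cite[Sections~3 and~4]{DK} for $W=0$. By Theorems~\ref{t:model}
and~\ref{t:H0}, $H^1(D_\cQ)=\up W$, and
\begin{equation}\label{eq:crit}
\Lie\to\cB_\cP\text{ is a quasi-isomorphism}\iff
H^*(D_\cQ)=\up W\text{ for all }W.
\end{equation}

Let $\mathcal L$ be the free Lie algebra on $\up\bar\Gamma$, with the
differential given by the formula for $d_\Delta$ with the reduced
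comultiplication. It maps to $D_\cQ$. Its enveloping algebra is the cobar
construction $\Omega\Gamma$, and $H^*(\mathcal L)=\up W$ by the Koszulness of
$\Lie$. So the right hand side of~\eqref{eq:crit} says that
$\mathcal L\to D_\cQ$ is a quasi-isomorphism.

Recall~\cite{W1,DK} that $\Tw(\cQ)$ is obtained from $\cQ$ by adjoining a
constant $\alpha$ of degree $1$. Its differential is the sum of the
derivation $\alpha\mapsto-\frac12[\alpha,\alpha]$ and the commutator with the
unary operation $[\alpha,-]$.

\begin{proposition}\label{p:tw}
The map $\Lie\to\Tw(\cQ)$ is a quasi-isomorphism if and only if
$\mathcal L\to D_\cQ$ is a quasi-isomorphism for all $W$.
\end{proposition}

\begin{proof}
For $a\in\bar\Gamma$, the element $d_\Delta\up a$ is $-[\alpha,\up a]$ plus its
differential in $\mathcal L$. Hence $D_\cQ$ is the free $\Tw(\cQ)$-algebra on
$\up\bar\Gamma$, with an additional differential that raises the number of
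letters from $\bar\Gamma$. Filter by this number; the filtration is finite in
each weight. If $Y$ is the cone of $\Lie\to\Tw(\cQ)$, then the cone of
$\mathcal L\to D_\cQ$ has the associated graded complex $Y(\up\bar\Gamma)$. It is
therefore acyclic if $Y$ is.

Conversely, let $n$ be the least arity in which $Y$ has cohomology. For
$W=\bfk^n$, the multilinear part of $Y(\up\bar\Gamma)$ consists of a shifted
copy of $Y(n)$ and acyclic complexes. So the cone of $\mathcal L\to D_\cQ$ is
not acyclic.
\end{proof}

This proves the first statement of Theorem~\ref{t:main}(iv). The six operads
in its second statement form three Koszul dual pairs, and dual operads have
the same $\cQ$.

\begin{para}\label{e:lie}
\emph{Lie and commutative algebras.}
Here $\cQ=\Lie$. The dg Lie algebra $D_\Lie$ is the coproduct of $\mathcal L$
and the acyclic Lie algebra spanned by $\alpha$ and $[\alpha,\alpha]=2d\alpha$.
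Coproducts of dg Lie algebras preserve quasi-isomorphisms, as one sees by
passing to enveloping algebras. Thus $H^*(D_\Lie)=\up W$.
\end{para}

\begin{para}
\emph{Pre-Lie and permutative algebras.}
For $\cQ=\pLie\ot\Perm$, the complex $D_\cQ$ is spanned by rooted trees with
vertices decorated by $\up\Gamma$ and one vertex marked. The bracket is the
graded commutator of the product $x\tl y$, which grafts $y$ onto all
vertices of $x$ in turn and keeps the mark of $x$. So $d_\Delta$ splits a
vertex $\up a$ into $-\sum\up a'\tl\up a''$, redistributes its children, and
leaves a possible mark on $a'$.

The trees with marked root span a subcomplex $J\cong D_\pLie$. The map
$\Lie\to\Tw(\pLie)$ is a quasi-isomorphism by~\cite[Theorem~5.1]{DK}. By
Proposition~\ref{p:tw}, so is the map of dg Lie algebras $\mathcal L\to J$.
It remains to prove that $D_\cQ/J$ is acyclic.

As in~\cite[Section~4]{DK}, call the path from the root to the marked vertex
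the \emph{spine}, and filter $D_\cQ/J$ by its number $m\ge2$ of vertices. The
filtration is finite in each degree. Removing the edges of the spine
identifies the $m$th filtration quotient with $\mathcal T^{\ot m}$, where
$\mathcal T$ is the free pre-Lie algebra on $\up\Gamma$. The term
$\alpha\tl x$ of the differential lies in $J$. The spine becomes longer only
when an unmarked vertex of the spine is split and its successor is attached
to $a''$. The remaining terms give the tensor power of the differential
\[
d'x=d_\Delta x-(-1)^{|x|}x\tl\alpha,\qquad x\in\mathcal T .
\]

The space $\mathcal T$ is the free right module on $\up\Gamma$ over the enveloping
algebra of its associated Lie algebra~\cite{CL}. As a graded Lie algebra,
the latter is $J$. Put $\tau(a)=\up(a-\varepsilon(a)1)$. For $u\in UJ$,
\[
d'(\up a\cdot u)=-\sum\up a'\cdot\tau(a'')u
-\up a\cdot\bigl(d_\Delta u+\alpha u-(-1)^{|u|}u\alpha\bigr).
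\]
The expression in parentheses is the differential of $u$ in $UJ$. So
$(\mathcal T,d')$ is, up to a shift, the twisted tensor product
$\Gamma\ot_\tau UJ$. The map $\Omega\Gamma=U\mathcal L\to UJ$ is a
quasi-isomorphism. Filtering by the polynomial degree in the first factor,
we get $\Gamma\ot_\tau UJ\simeq\Gamma\ot_\tau\Omega\Gamma\simeq\bfk$. Hence
$H^*(\mathcal T,d')=\bfk\alpha$.

The first page of the spectral sequence is thus spanned by the linear trees
$\alpha^{\ot m}$, $m\ge2$. Splitting the $m-1$ unmarked vertices gives the
differential
$\alpha^{\ot m}\mapsto\pm\sum_{i=1}^{m-1}(-1)^i\alpha^{\ot(m+1)}$. This is
nonzero exactly for even $m$, so the second page vanishes.
\end{para}

\begin{para}
\emph{Leibniz and Zinbiel algebras.}
We realize $\Zinb(l)$ as the space of $\bfk$-valued functions of $l$
distinct real numbers that depend only on their relative order. The
composition is
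\[
(f\circ_i f')(t_1,\dots,t_{l+k-1})
=f\bigl(t_1,\dots,\max(t_i,\dots,t_{i+k-1}),\dots\bigr)\,f'(t_i,\dots,t_{i+k-1}).
\]
The Zinbiel product $\prec$ is the indicator function $\chi(t_1>t_2)$.
Indeed, it satisfies $(x\prec y)\prec z=x\prec(y\prec z+z\prec y)$, and the
standard basis of right-normed monomials corresponds to the indicator
functions of the $l!$ orders. The constant functions form the suboperad
$\Com$.

Let $\cQ=\Leib\ot\Zinb$. Its Lie bracket is the commutator of the product
$\tl$, the tensor product of the right Leibniz bracket with $\prec$.
Left-normed Leibniz words identify $D^l_\cQ$ with $\Zinb(l)\ot\Gamma^{\ot l}$.
View $\Gamma$ as the polynomial functions on $W^*$. An element of $D^l_\cQ$ is
then a function of $l$ variables $z_i=(t_i,g_i)\in\mathbb R\times W^*$. Put
$z_iz_j=(\max(t_i,t_j),g_i+g_j)$. Then
\begin{align*}
(df)(z_1,\dots,z_{l+1})={}&(\alpha\tl f)(z_1,\dots,z_{l+1})
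-\chi(t_1>t_2)f(z_1z_2,z_3,\dots)\\
&+\sum_{i=2}^l(-1)^if(\dots,z_iz_{i+1},\dots)\\
&+(-1)^{l+1}\chi\bigl(t_{l+1}<\max(t_1,\dots,t_l)\bigr)f(z_1,\dots,z_l).
\end{align*}
For $i\ge2$, the Leibniz identity $[w,[x,y]]=[[w,x],y]-[[w,y],x]$ produces
two terms, whose factors $\chi(t_i>t_{i+1})$ and $\chi(t_{i+1}>t_i)$ add up
to $1$. The function $\alpha\tl f$ is supported where $t_1$ is the largest of
the $t_i$. The functions with this support form a subcomplex $J$.

\emph{The quotient $D_\cQ/J$ is acyclic.} It consists of functions on the
tuples in which $t_1$ is not the largest, and the term $\alpha\tl f$
disappears in it. Let $y=(t_1,0)$ and $y^\pm=(t_1\pm\eta,g_1)$, with $\eta>0$
small. Define
\[
(hf)(z_1,\dots,z_{l-1})=f(y,y^-,z_2,\dots,z_{l-1})-f(y,y^+,z_2,\dots,z_{l-1}).
\]
In $hdf$, the term containing $\chi(t_1>t_2)$ contributes $-f$, because
$yy^-=z_1$. The term with $i=2$ contributes
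\[
f(y,y^-z_2,\dots)-f(y,y^+z_2,\dots)=\chi(t_1>t_2)(hf)(z_1z_2,z_3,\dots).
\]
This and each subsequent term cancel the corresponding term of $dhf$. So
$dh+hd=-\mathrm{id}$.

\emph{The cohomology of $J$ is $\up W$.} The projection $\Leib\to\Lie$ induces
an isomorphism $J\cong D_{\Lie\ot\Zinb}$, because the left-normed words
beginning with a prescribed letter form a basis of $\Lie(l)$. In view of
paragraph~\ref{e:lie}, it suffices to show that the inclusion
$D_\Lie\to D_{\Lie\ot\Zinb}$ of the functions independent of the $t_i$ is a
quasi-isomorphism. The projection $U\mathfrak g\to\mathfrak g$ given by
Theorem~\ref{t:pbw} is natural and commutes with the adjoint action. So our
inclusion is a retract of $D_\Ass\to D_{\Ass\ot\Zinb}$. The last complex
again consists of functions of the $z_i$, now with
\[
(df)(z_1,\dots,z_{l+1})=f(z_2,\dots,z_{l+1})
+\sum_{i=1}^l(-1)^if(\dots,z_iz_{i+1},\dots)+(-1)^{l+1}f(z_1,\dots,z_l).
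\]
Choose numbers $T_1>T_2>\cdots$ larger than all the $t_i$, and put
$\tilde z_i=(T_i,g_i)$ and $o_i=(T_i,0)$. The formula
$(rf)(z_1,\dots,z_l)=f(\tilde z_1,\dots,\tilde z_l)$ defines a retraction of
complexes onto $D_\Ass$. Let $h'$ be zero in degree $1$, and otherwise
\[
(h'f)(z_1,\dots,z_{l-1})=\sum_{i=0}^{l-1}(-1)^i
f(\tilde z_1,\dots,\tilde z_i,o_{i+1},z_{i+1},\dots,z_{l-1}).
\]
In $h'df$, the terms in which some $o_i$ is multiplied by a neighbor cancel
in pairs, since $o_iz_i=\tilde z_i=\tilde z_io_{i+1}$. The two extreme terms
give $f-rf$. The others cancel against $dh'f$, as $f$ depends only on the
order of its real arguments. Thus $dh'+h'd=\mathrm{id}-r$. This completes the
proof of Theorem~\ref{t:main}(iv).
\end{para}

\section{Non-formality and open questions}\label{s:open}

In all the cases of Section~\ref{s:ex}, the operad $\cB_\cP$ is formal. This
fails once $\cP$ has enough symmetries.

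\begin{proposition}\label{p:nonformal}
Let $\cP$ be a Koszul operad. Suppose that $s,t\in\End_{\Sigma_2}(\cP(2))$
extend to derivations of $\cP$, and that $[s,t]$ is not a linear
combination of $\mathrm{id}$, $s$ and $t$. Then $\cB_\cP$ is not formal.
\end{proposition}

\begin{proof}
We use a Massey product. In a dg operad $\cB$, consider an antisymmetric
cocycle $\beta\in\cB^0(2)$ and cocycles $a,b\in\cB^1(0)$. Assume that
$\beta\circ_1a=\delta u$ and $\beta\circ_1b=\delta w$. As $a$ and $b$ are odd,
$\beta(a,b)=\beta(b,a)$, so $u\circ b-w\circ a$ is a cocycle. Let
$\langle a,b\rangle$ be its class in
\[
H^1(\cB(0))\big/\bigl(H^0(\cB(1))\circ[a]+H^0(\cB(1))\circ[b]\bigr).
\]
It does not depend on $u$ and $w$. Replacing $a$ by $a+\delta y$ and $u$ by
$u+\beta\circ_1y$ changes the cocycle by $-\delta(w\circ y)$, and similarly
for $b$. Replacing $\beta$ by $\beta+\delta\gamma$, with $\gamma$
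antisymmetric, changes it by $\gamma(a,b)-\gamma(b,a)=0$. Hence
$\langle a,b\rangle$ depends only on the cohomology classes of $\beta$, $a$
and $b$, and is preserved by quasi-isomorphisms. It vanishes if $\delta=0$,
and so in every formal dg operad.

Take $\cB=\cB_\cP$ and let $\beta$ be the bracket. We have $\cB^0(0)=\bfk$ and
$\cB^1(0)=\End_{\Sigma_2}(\cP(2))$. The coboundaries in $\cB^1(0)$ are the
multiples of $\kappa$, which corresponds to $\mathrm{id}$. The map $s$
preserves the relations of $\cP$, so it extends to a coderivation of $\Pac$.
Precomposition with this coderivation is an operation $h_s\in\cB^0(1)$, and
it is a derivation of the convolution bracket. Consequently $a=h_s(\kappa)$
is a cocycle, and
\[
(\delta h_s)(f)=[\kappa,h_sf]-h_s[\kappa,f]=-[a,f].
\]
Define $h_t$ and $b=h_t(\kappa)$ in the same way. Then $a$ and $b$ correspond
to $s$ and $t$. With $u=-h_s$ and $w=-h_t$, the cocycle $u\circ b-w\circ a$
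corresponds to $[s,t]$. By Theorem~\ref{t:H0}, $H^0(\cB(1))=\bfk$. So
$\langle a,b\rangle$ is the class of $[s,t]$ modulo $\mathrm{id}$, $s$ and $t$,
which is nonzero.
\end{proof}

The free operad on two commutative operations is Koszul, and every element of
$\End_{\Sigma_2}(\cP(2))=\mathfrak{gl}_2$ extends to a derivation of it. The
two off-diagonal matrix units satisfy the assumption of
Proposition~\ref{p:nonformal}. This proves Theorem~\ref{t:main}(v).

\begin{para}
\emph{Small operadic models.}
Theorem~\ref{t:model} describes $\cB_\cP$ as a right $\Lie$-module, and
Theorem~\ref{t:struct} constrains the composition on its cohomology. A closed
formula for $H^*(\cX_\cP)$ valid for all $\cP$ seems unlikely. For the Poisson
operad, already $\cX_\cP(0)$ is the deformation complex that
Willwacher~\cite{W1} expressed through Kontsevich's graph complex. The
following questions remain open.
\end{para}

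\begin{problem}
Construct an explicit dg operad quasi-isomorphic to $\cB_\cP$ whose
components are finite-dimensional in each degree. Is $\cB_\cP$ formal
whenever $\cB_\cP(0)$ is acyclic?
\end{problem}

\begin{problem}
Does the morphism of operads $H^*(\cB_\cP)\to H^*(\cX_\cP)$ from
Theorem~\ref{t:struct} always have a section?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BM} Batanin, M. and Markl, M.,
\emph{Crossed interval groups and operations on the Hochschild cohomology},
J. Noncommut. Geom. {\bf 8} (2014), 655--693.

\bibitem{CW} Campos, R. and Willwacher, T.,
\emph{Operadic torsors},
J. Algebra {\bf 458} (2016), 71--86; arXiv:1412.3614.

\bibitem{CL} Chapoton, F. and Livernet, M.,
\emph{Pre-Lie algebras and the rooted trees operad},
Internat. Math. Res. Notices {\bf 8} (2001), 395--408.

\bibitem{DK} Dotsenko, V. and Khoroshkin, A.,
\emph{Homotopical rigidity of the pre-Lie operad},
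Proc. Amer. Math. Soc. {\bf 152} (2024); arXiv:2002.12918.

\bibitem{DL} Doubek, M. and Lada, T.,
\emph{Homotopy derivations},
J. Homotopy Relat. Struct. {\bf 11} (2016); arXiv:1409.1691.

\bibitem{GK} Ginzburg, V. and Kapranov, M.,
\emph{Koszul duality for operads},
Duke Math. J. {\bf 76} (1994), 203--272.

\bibitem{LV} Loday, J.-L. and Vallette, B.,
\emph{Algebraic Operads},
Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{M1} Markl, M.,
\emph{Lie elements in pre-Lie algebras, trees and cohomology operations},
J. Lie Theory {\bf 17} (2007), 241--261; arXiv:math/0509293.

\bibitem{M2} Markl, M.,
\emph{Cohomology operations and the Deligne conjecture},
Czechoslovak Math. J. {\bf 57} (2007), 473--503; arXiv:math/0506170.

\bibitem{M3} Markl, M.,
\emph{Intrinsic brackets and the $L_\infty$-deformation theory of bialgebras},
J. Homotopy Relat. Struct. {\bf 5} (2010), 177--212.

\bibitem{Q} Quillen, D.,
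\emph{Rational homotopy theory},
Ann. of Math. {\bf 90} (1969), 205--295.

\bibitem{V} Vallette, B.,
\emph{Manin products, Koszul duality, Loday algebras and Deligne conjecture},
J. Reine Angew. Math. {\bf 620} (2008), 105--164.

\bibitem{W1} Willwacher, T.,
\emph{M. Kontsevich's graph complex and the Grothendieck-Teichm\"uller Lie algebra},
Invent. Math. {\bf 200} (2015), 671--760.

\bibitem{W2} Willwacher, T.,
\emph{Pre-Lie pairs and triviality of the Lie bracket on the twisted hairy graph complexes},
arXiv:1702.04504.

\end{thebibliography}
\end{document}
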